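\documentclass[12pt,onecolumn]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\eit}{e^{i\theta}}
\newcommand{\dth}{\,\frac{d\theta}{2\pi}}
\newcommand{\intt}{\int_{-\pi}^{\pi}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}

\title{On Finite-Order and Closed-Form Solutions for the Feedback
Capacity of Stationary Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim's variational formula for the feedback capacity of a stationary
Gaussian channel is reduced to a quadratic problem for one bounded
analytic function, and the rate of covariance decay that forces a
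solution of finite order is determined. If the noise covariances decay
quasi-analytically, for instance like $e^{-n/\log n}$, then a
finite-dimensional Schalkwijk--Kailath scheme is optimal. This was
known for rational spectra. For every non-quasi-analytic rate of decay
there is a nearly white noise whose unique optimal input spends almost
all of its power on a feedback-independent signal, which disproves an
assertion of Kim. The closed-form ARMA(1) capacity formula is extended
to an infinite-dimensional class of spectra that includes fractional
Gaussian noise. Finally, feedback at most doubles the quantity
$e^{2C}-1$, and this bound is sharp at every value of the nonfeedback
capacity $C$. In particular, the half-bit bound of Cover and Pombra
cannot be improved.
\end{abstract}

\section{Introduction and summary}
\label{sec:intro}
A message is to be sent over the channel $Y_i=X_i+Z_i$,
$i=1,\ldots,n$, where $\{Z_i\}$ is a zero-mean stationary Gaussian
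process independent of the message. The input $X_i$ may depend on the
message and on $Y_1,\ldots,Y_{i-1}$, subject to
$\frac1n\sum_{i=1}^nEX_i^2\le P$. We write $\CFB=\CFB(P)$ for the
capacity in nats, and $C=C(P)$ for the capacity when $X_i$ depends on
the message alone. Throughout, the noise has covariances
$r_k=EZ_iZ_{i+k}$ and a spectral density $S_Z$ with $\log S_Z\in L^1$.
Thus $S_Z=|H|^2$ on the unit circle, where
\[
H(z)=\sum_{k=0}^\infty h_kz^k
=\exp\left(\half\intt\frac{\eit+z}{\eit-z}\log S_Z(\eit)\dth\right)
\]
is the minimum-phase, or outer, spectral factor.

Without feedback, the capacity is given by Shannon's
water-filling~\cite{Shannon}. With feedback, Cover and
Pombra~\cite{CP} expressed it as a limit of matrix optimization
problems, and Kim~\cite[Theorem 1]{Kim05}, \cite[Theorem 3.2]{Kim10}
identified the limit as
\begin{equation}
\label{eq:kim}
\CFB=\sup_{S_V,B}\intt\half\log\frac{S_V+|1+B|^2S_Z}{S_Z}\dth .
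\end{equation}
Here $S_V\ge0$ is the spectrum of a feedback-independent signal, $B$
is a polynomial with $B(0)=0$, and $\intt(S_V+|B|^2S_Z)\dth\le P$.
When we speak of an optimal $(S_V^\star,B^\star)$, we allow mean-square
limits of such filters, so that $BH$ may be any function in the Hardy
space $\Hp^2$ that vanishes at the origin.

Formula \eqref{eq:kim} has two unknown functions, and its solution is
well understood only when $S_Z$ is rational. In that case the capacity
is the value of a finite-dimensional convex
program~\cite{Gattami,SKH}; see also Liu and Han~\cite{LH}. Kim
asserted that an optimal solution can always be taken to have
$S_V^\star\equiv0$ \cite[Corollary 4.4]{Kim10}, and deduced that a
finite-dimensional version of the Schalkwijk--Kailath scheme~\cite{SK}
is optimal for rational spectra. Derpich and \O stergaard~\cite{DO}
found an error in the proof. Recently Fay and Sabag~\cite{FS}
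established both conclusions for rational spectra. Su, Xu, and
Han~\cite{SXH} also proved that $S_V^\star\equiv0$ for nonwhite
rational spectra. For general spectra they showed that setting
$S_V\equiv0$ does not change the supremum, without deciding whether an
optimal solution has this form.

We determine how far the finite-order picture extends. For $0<x<1$,
let $\Sch_x$ be the set of functions $\phi(z)=\sum_{k\ge0}\phi_kz^k$
with real coefficients such that $|\phi|\le1$ in the unit disc and
$\phi(0)=x$. For $\phi\in\Sch_x$ define
\begin{equation}
\label{eq:Pi}
\Pi(\phi)=r_0+\frac{h_0^2}{x^2}-\frac{2h_0}{x}\,c_0-\sum_{n=1}^\infty c_n^2,
\qquad\text{where }c_n=\sum_{k=0}^\infty h_{n+k}\phi_k .
\end{equation}
The members of finite order are the Blaschke products
\begin{equation}
\label{eq:blaschke}
b(z)=\prod_{j=1}^m|a_j|\,\frac{1-z/a_j}{1-\overline{a_j}z},
\qquad 0<|a_j|<1,
\end{equation}
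whose list of zeros is closed under conjugation; here $x=\prod|a_j|$.
If the zeros are distinct, we will see that
\begin{equation}
\label{eq:pick}
\Pi(b)=w^*K^{-1}w,\qquad w_j=\frac{H(a_j)}{a_j},\qquad
K_{jk}=\frac1{1-a_j\overline{a_k}} .
\end{equation}

A \emph{weight} is an increasing concave function $\omega$ on
$[0,\infty)$ such that $\omega(0)=0$, $\omega(t)/\log t\to\infty$, and
$\omega(e^u)$ is convex for large $u$. We say that the noise has
\emph{$\omega$-decay} if $r_n=O(e^{-c\,\omega(n)})$ for some $c>0$.

\begin{theorem}
\label{thm:main}
For every noise spectrum and every $P>0$ we have $\CFB=-\log x_0$,
where $x_0$ is the unique root in $(0,1)$ of
\begin{equation}
\label{eq:main}
P=\min_{\phi\in\Sch_x}\Pi(\phi).
\end{equation}
An optimal $(S_V^\star,B^\star)$ exists, and it is unique if the noise
is not white. Moreover, the following holds for every weight $\omega$.
\begin{enumerate}
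\item[\rm(a)] Suppose $\sum_n\omega(n)/n^2=\infty$. Then for every
nonwhite noise with $\omega$-decay and every $P>0$, we have
$S_V^\star\equiv0$, the function $B^\star H$ is rational, and
\begin{equation}
\label{eq:finite}
\CFB=\max\Big\{\sum_{j=1}^m\log\frac1{|a_j|}\;:\;
b\text{ as in \eqref{eq:blaschke}},\ m\ge1,\ \Pi(b)\le P\Big\},
\end{equation}
the maximum being attained. The $m$-dimensional Schalkwijk--Kailath
scheme built on a maximizer achieves every rate below $\CFB$ with
doubly exponentially small error probability.
\item[\rm(b)] Suppose $\sum_n\omega(n)/n^2<\infty$. Then for every
$P>\epsilon>0$ there is a nonwhite noise with $\omega$-decay and
$|S_Z-1|<\epsilon$ for which
\[
\intt S_V^\star\dth>P-\epsilon .
\]
For this noise no filter with $S_V\equiv0$ is optimal, and the maximum
in \eqref{eq:finite} is not attained.
\end{enumerate}
\end{theorem}

Part (a) covers all real-analytic spectra, with or without zeros, and
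covariances that decay like $e^{-n/\log n}$. It says that the optimal
input is an ARMA process even when the noise is not. Part (b) applies
already to the rate $e^{-n/\log^2n}$. It shows that
\cite[Corollary 4.4]{Kim10} is false, even for smooth spectra bounded
away from zero.

The case $m=1$ of \eqref{eq:pick} is the equation
\begin{equation}
\label{eq:closed}
P\,x^2=(1-x^2)\,H(\sigma x)^2,\qquad\sigma=\pm1,
\end{equation}
for the rate $-\log x$ of Butman's scheme~\cite{Butman,SHS}.
Kim~\cite[Theorem 2]{Kim05} showed that this rate is the capacity for
ARMA(1) noise, while Su, Han, and Shamai~\cite{SHS} showed that it is
not the capacity for certain AR(2) noises. We give a necessary and
sufficient condition for its optimality. We deduce in
Theorem~\ref{thm:closed} that \eqref{eq:closed} gives the capacity at
all powers whenever $\re H(\eit)$ is monotone on $(0,\pi)$. This
includes fractional Gaussian noise of any Hurst index, and sums of any
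number of independent positively correlated AR(1) processes. To our
knowledge, no closed form was known for any nonrational spectrum. We
also obtain a closed form for every MA(2) spectrum.

Our last result, Theorem~\ref{thm:gain}, finds the largest value that
\eqref{eq:kim} can take when the nonfeedback capacity is given:
\[
\CFB\le\half\log\big(2e^{2C}-1\big),
\]
and autoregressive noise comes arbitrarily close to equality at every
value of $C$. Hence the bounds $\CFB\le C+\half\log2$ and $\CFB\le2C$
(see \cite{CP}) are both tight for stationary channels.
Ihara~\cite{Ihara} had shown the second to be tight for nonstationary
ones. It also follows that Cover's conjecture $\CFB(P)\le C(2P)$,
refuted in \cite{Kim2P}, remains false with any constant in place
of~$2$.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
The closed forms are derived in Section~\ref{sec:closed}, and the
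largest feedback gain in Section~\ref{sec:gain}.

\section{Proof of Theorem 1}
\label{sec:proof}
We write $\int f$ for $\intt f(\eit)\dth$ and $\hat f(n)$ for the
Fourier coefficients of $f$. Norms and inner products are those of
$L^2$. Spectra are even, and functions in the Hardy spaces $\Hp^p$ have
real coefficients. We call $f$ \emph{anticausal} if $\hat f(n)=0$ for
all $n\ge1$. The standard facts on $\Hp^p$ that we use are
in~\cite{Duren}.

Put $F=(1+B)H$ and $S_Y=S_V+|F|^2$. By a \emph{pair} we mean any
$(S_V,F)$ with $0\le S_V\in L^1$, $F\in\Hp^2$, and $F(0)=h_0$. Its
\emph{rate} is $\half\int\log S_Y-\log h_0$, and its \emph{power} is
\begin{equation}
\label{eq:power}
\int S_V+\|F-H\|^2=\int S_Y-2\langle F,H\rangle+r_0 .
\end{equation}
Let $\tilde C(P)$ be the supremum of the rates of pairs with power at
most $P$. In the variables $(S_Y,F)$ the pairs form a convex set, the
rate is concave, and the power is affine. So $\tilde C$ is concave.
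It is finite because $\int S_Y\le2(P+r_0)$, and it is unbounded, as the
pairs $(P,H)$ show. Hence it increases strictly from $\tilde C(0)=0$
and is continuous on $(0,\infty)$.

By Beurling's theorem, each $F$ is an $\Hp^2$ limit of functions
$(1+B)H$ with $B$ a polynomial and $B(0)=0$. Once $S_V$ is replaced by
$S_V+\epsilon$, both rate and power converge along such a sequence.
Thus \eqref{eq:kim} gives
$\tilde C(P-2\epsilon)\le\CFB(P)\le\tilde C(P)$, and so
$\CFB=\tilde C$.

\paragraph{The quadratic formula.}
As in \cite{SXH}, we encode $S_V$ by a bounded analytic function. For
$\phi\in\Sch_x$ and $G\in\Hp^2$ with $G(0)=h_0/x$, consider the pair
\begin{equation}
\label{eq:param}
S_V=(1-|\phi|^2)|G|^2,\qquad F=\phi G .
\end{equation}
It has $S_Y=|G|^2$. By Jensen's inequality its rate is at least
$-\log x$, with equality if and only if $G$ is outer. The numbers
$c_n$ in \eqref{eq:Pi} are Fourier coefficients of $\overline\phi H$.
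Hence $\sum_{n\ge0}c_n^2\le r_0$ and
$\langle\phi G,H\rangle=\sum_{n\ge0}\hat G(n)c_n$, and by
\eqref{eq:power} the power of the pair is
\begin{equation}
\label{eq:square}
\Pi(\phi)+\sum_{n=1}^\infty\big(\hat G(n)-c_n\big)^2 .
\end{equation}
Conversely, every pair of rate $-\log x$ has the form
\eqref{eq:param}, with $G$ the outer factor of $S_Y$ and $\phi=F/G$.
We have shown two things:
\begin{enumerate}
\item[(I)] A pair of rate $-\log x$ has power at least $\Pi(\phi)$,
where $\phi=F/G\in\Sch_x$.
\item[(II)] Each $\phi\in\Sch_x$ yields a pair of power $\Pi(\phi)$ and
rate at least $-\log x$.
\end{enumerate}

Split $H$ into its first $m$ terms and a remainder of norm
$\tau_m=(\sum_{k\ge m}h_k^2)^{1/2}$. This shows that the sequence
$(c_n)$ is within $\tau_m$, in $\ell^2$, of a linear function of
$\phi_0,\ldots,\phi_{m-1}$. Therefore $\Pi$ is continuous on
$\bigcup_x\Sch_x$ under coefficientwise convergence.

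Define $x_0\in(0,1)$ by $\CFB(P)=-\log x_0$, and take pairs of power at
most $P$ whose rates tend to $-\log x_0$. A subsequence of the
corresponding functions in (I) converges coefficientwise to some
$\phi^\star\in\Sch_{x_0}$ with $\Pi(\phi^\star)\le P$. By (II), an
optimal pair exists. Since $\CFB$ is strictly increasing, (II) also
gives $\Pi\ge P$ on $\Sch_{x_0}$, and $\Pi>P$ on $\Sch_x$ for $x<x_0$.
Now let $x>x_0$. Along the segment in the variables $(S_Y,F)$ from
$(S_Z,H)$ to the optimal pair, the power grows linearly from $0$ to $P$
and the rate moves continuously from $0$ to $-\log x_0$. So some pair
of power less than $P$ has rate $-\log x$, and (I) gives
$\min_{\Sch_x}\Pi<P$. All these minima exist by compactness. Thus
$x_0$ is the unique root of \eqref{eq:main}.

If $\phi$ is inner, then $S_V=0$ in \eqref{eq:param}, and
\eqref{eq:square} shows that
\begin{equation}
\label{eq:interp}
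\Pi(\phi)=\min\big\{\|F-H\|^2:\ F\in\phi\Hp^2,\ F(0)=h_0\big\}.
\end{equation}
For a Blaschke product with distinct zeros, this is the least squared
norm of a function $(H-F)/z\in\Hp^2$ with the values $w_j$ at the
points $a_j$, which is \eqref{eq:pick}. Interpolation problems of this
kind are familiar from stabilization over noisy
channels~\cite{Elia,RBM}.

\paragraph{The optimality condition.}
The next lemma combines Kim's water-filling and orthogonality
conditions~\cite{Kim05,Kim10} in a form that needs no lower bound on
$S_Z$. For uniqueness, compare \cite{LH,SXH}. We write
$t_+=\max\{t,0\}$.

\begin{lemma}
\label{lem:opt}
A pair of power $P>0$ is optimal if and only if there is $\lambda>0$
such that $S_V=(\lambda-|F|^2)_+$ and $g-H$ is anticausal, where
\[
g=F\,\big(1-\lambda/|F|^2\big)_+ .
\]
If the noise is not white, the optimal pair is unique.
\end{lemma}

\begin{proof}
Let $1/(2\lambda)>0$ be the slope of a supporting line of $\CFB$ at
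$P$. Every optimal pair has power $P$ and maximizes
$2\lambda\cdot\text{rate}-\text{power}$ over all pairs. Conversely, a
maximizer of this quantity, for any $\lambda>0$, is optimal at its own
power. Up to a constant, the quantity equals
$\int(\lambda\log S_Y-S_Y)+2\langle F,H\rangle$. For fixed $F$, the
only best choice of $S_Y\ge|F|^2$ is $\max\{|F|^2,\lambda\}$. It
remains to minimize $\int\Psi(F)-2\langle F,H\rangle$, where
\[
\Psi(w)=\max\{|w|^2,\lambda\}-\lambda\log\max\{|w|^2,\lambda\}.
\]
The function $\Psi$ is radial, and its radial derivative
$2(|w|-\lambda/|w|)_+$ is continuous and nondecreasing. So $\Psi$ is
convex and $C^1$ on the complex plane, with gradient
$2w(1-\lambda/|w|^2)_+$ of modulus at most $2|w|$. Hence $F$ is a
minimizer exactly when $g-H$ is orthogonal to $z\Hp^2$.

If $F_1$ and $F_2$ are both minimizers, then at almost every point of
the circle $\Psi$ is affine on the segment $[F_1,F_2]$. Its gradient
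is then constant on that segment, so $g_1=g_2$. The gradient is
one-to-one where it is nonzero, so $F_1=F_2$ wherever $g_1\ne0$. If
$H$ is not constant, this set has positive measure, because $g_1-H$ is
anticausal. Two functions in $\Hp^2$ that agree on a set of positive
measure are equal.
\end{proof}

\paragraph{Proof of (a).}
Say that $f\in L^1$ \emph{decays} if $\hat f(n)=O(e^{-c\,\omega(n)})$
as $n\to+\infty$, for some $c>0$. Nothing is required for negative
$n$. The idea is to pass this one-sided property from $S_Z$ to the
real function $(|F|^2-\lambda)_+$, for which it becomes two-sided.
Below, $q$ denotes a nonzero polynomial with all its zeros on the unit
circle.

\begin{lemma}
\label{lem:decay}
\begin{enumerate}
\item[\rm(i)] If $f\in L^2$ decays and $\psi\in\Hp^2$, then
$f\overline\psi$ decays.
\item[\rm(ii)] If $f\in L^1$ and either $qf$ or $\overline qf$ decays,
then $f$ decays.
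\item[\rm(iii)] Suppose $\sum\omega(n)/n^2=\infty$. If $W\ge0$ decays
and $W\not\equiv0$, then $W=|q|^2W_1$ for some $q$ and some continuous
$W_1>0$. The outer factor $\Phi$ of $W$ satisfies
$\Phi/q,\ q/\Phi\in\Hp^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega(t)/\log t\to\infty$, we have
$\sum_{k\ge n}e^{-c\,\omega(k)}=O(e^{-c\,\omega(n)/2})$. The $n$th
coefficient of $f\overline\psi$ is at most
$\|\psi\|\sum_{k\ge n}|\hat f(k)|$ in modulus, which gives (i).

For (ii), note that on the circle $\overline q$ is a constant multiple
of $z^{-\deg q}q$, and that shifting the index preserves decay. So it
suffices to treat $qf$ with $q=z-\zeta$ and $|\zeta|=1$. Then
$\widehat{qf}(k)=\hat f(k-1)-\zeta\hat f(k)$ and $\hat f(k)\to0$, whence
$|\hat f(n)|\le\sum_{k>n}|\widehat{qf}(k)|$.

In (iii), $W$ is real, so $\hat W(n)=O(e^{-c\,\omega(|n|)})$ in both
directions. Thus $W$ is smooth and $\|W^{(k)}\|_\infty=O(M_k)$, where
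$M_k=\sup_{t\ge1}t^ke^{-c\,\omega(t)/2}$. Put $T(t)=\sup_kt^k/M_k$.
The Denjoy--Carleman theorem~\cite[Chapter IV]{Koosis} says that if
$\int_1^\infty t^{-2}\log T(t)\,dt=\infty$, then a nonzero function
with these bounds has no zero of infinite order. To check the
hypothesis, let $u$ be large and let $s$ be the slope at $u$ of a
supporting line of $p(u)=c\,\omega(e^u)/2$. The line lies below $p$ on
all of $[0,\infty)$, since $p$ is eventually convex and superlinear.
For $k=\lfloor s\rfloor$ we get $\log M_k\le su-p(u)$, and so
$\log T(e^u)\ge p(u)-u$. The integral therefore diverges.

Hence $W$ has finitely many zeros, each of finite even order, and
$W=|q|^2W_1$. The function $\Phi/q$ is outer with modulus $W_1^{1/2}$,
so it and its reciprocal are bounded.
\end{proof}

Apply (iii) to $S_Z$ to get $q_0$ with $q_0/H\in\Hp^\infty$. Since
$\overline{q_0}H=S_Z\,\overline{(q_0/H)}$, parts (i) and (ii) show that
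$H$ decays. Let $(S_V,F)$ be the optimal pair, with $\lambda$ and $g$
as in Lemma~\ref{lem:opt}. Because $\hat g(n)=h_n$ for $n\ge1$, the
function $g$ decays and is not identically zero. By (i), the same is
true of
\[
W=g\overline F=(|F|^2-\lambda)_+ .
\]
By (iii), $W$ is bounded and almost everywhere positive. Hence
$|F|^2=\lambda+W>\lambda$ almost everywhere, and $S_V\equiv0$.

Write $F=\phi G$ as in (I). Then $\phi$ is inner and $G$ is bounded.
Take $q$, $W_1$, and $\Phi$ from (iii), and put
$f=\phi\,\Phi/q\in\Hp^\infty$. Since
$g=W/\overline F=\phi\,\Phi\overline\Phi/\overline G$, we have
\[
\overline q\,q\,f=g\cdot\overline{(qG/\Phi)} .
\]
By (i) and (ii), $f$ decays. So $f$ is continuous on the closed disc,
and $|f|^2=W_1>0$ on the circle. It therefore has finitely many zeros,
and dividing by their Blaschke product leaves an invertible element of
$\Hp^\infty$. Thus $\phi$, the inner factor of $f$, is a finite
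Blaschke product $b\in\Sch_{x_0}$.

By (I) and \eqref{eq:main}, $\Pi(b)=P$. Together with (II), this
proves \eqref{eq:finite}. It also shows that $F$ attains the minimum
in \eqref{eq:interp}, so $(F-H)/z$ is orthogonal to $b\Hp^2$. The
orthogonal complement of $b\Hp^2$ in $\Hp^2$ consists of rational
functions. Hence $B^\star H=F-H$ is rational.

It remains to describe the code, which follows \cite{SK,Elia}. Let
$p(z)=\prod_j(1-z/a_j)=\sum_{k=0}^mp_kz^k$. Apply Beurling's theorem to
$F/p\in\Hp^2$. It gives, for $i>m$, polynomials
$B_i=\sum_{k=1}^{i-1}\beta_{ik}z^k$ such that $p$ divides $1+B_i$ and
$\|B_iH\|^2\to P$. A message is a real sequence $v_1,\ldots,v_n$ with
$(v_1,\ldots,v_m)\in[-1,1]^m$ and $\sum_kp_kv_{i-k}=0$ for $i>m$.
For $i\le m$ the transmitter sends $X_i=v_i$, and we put $Y_i'=Y_i$.
For $i>m$ the transmitter sends $X_i$ and both ends compute $Y_i'$,
where
\[
X_i=v_i+\sum_{k=1}^{i-1}\beta_{ik}Y'_{i-k},\qquad
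Y_i'=Y_i-\sum_{k=1}^{i-1}\beta_{ik}Y'_{i-k}=v_i+Z_i .
\]
Since $p$ divides $1+B_i$, we have $X_i=\sum_k\beta_{ik}Z_{i-k}$, so
$EX_i^2\to P$. Appending $o(n)$ idle symbols meets the power constraint
exactly.

The linear map from the last $m$ values of $v$ to the first $m$ is the
$(n-m)$th power of a matrix with eigenvalues $a_j$. Its determinant
has modulus $x_0^{n-m}$, and its norm is at most $e^{-2\delta n}$ for
small $\delta>0$ and large $n$. Use only those messages whose last $m$
values are integer multiples of $e^{\delta n}$. Their initial vectors
are the points of $[-1,1]^m$ in a lattice whose cells have vanishing
diameter and volume $x_0^{n-m}e^{m\delta n}$. So the rate tends to
$-\log x_0-m\delta$. The receiver rounds
$Y'_{n-m+1},\ldots,Y'_n$ to multiples of $e^{\delta n}$ and errs with
probability at most $2m\exp(-e^{2\delta n}/(8r_0))$. This proves~(a).

\paragraph{Proof of (b).}
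We choose $F$ first and read off the noise from Lemma~\ref{lem:opt}.
Let $\mathcal A$ be the space of functions with
$\sum_n|\hat f(n)|e^{\omega(|n|)}<\infty$. It is a Banach algebra
because $\omega$ is subadditive. When $\sum\omega(n)/n^2<\infty$, the
Beurling--Domar theorem~\cite{Domar} says that $\mathcal A$ contains a
nonzero function supported in any given arc. Taking a squared modulus
and symmetrizing, we get for each small $\delta$ a nonzero even
$u\ge0$ in $\mathcal A$ supported in $|\theta|\le\delta$. Let $\chi$ be
the convolution of $u/\!\int u$ with the indicator of
$|\theta|\le2\delta$. Then $\chi\in\mathcal A$ is even,
$0\le\chi\le1$, $\chi=1$ on the support of $u$, and $\chi=0$ for
$|\theta|>3\delta$.

Put $\lambda=1+P$. For $t\ge0$ let $F_t$ be the outer function with
\[
\log|F_t|^2=\chi\log\lambda+tu .
\]
It is the exponential of an element of $\mathcal A$, and it depends
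continuously on $t$ in $\mathcal A$. Where $u>0$ we have
$|F_t|^2=\lambda e^{tu}$, and elsewhere $|F_t|^2\le\lambda$. Hence
\[
g_t:=F_t\big(1-\lambda/|F_t|^2\big)_+=F_t\,(1-e^{-tu}),
\]
which belongs to $\mathcal A$ and tends to $0$ in $\mathcal A$ as
$t\to0$. Define
\[
H_t(z)=F_t(0)+\sum_{n=1}^\infty\hat g_t(n)z^n .
\]
As $t\to0$, $H_t$ tends uniformly on the closed disc to the constant
$F_0(0)\ge1$. So for small $t>0$ it is the outer factor of a spectrum
$S_Z=|H_t|^2\in\mathcal A$. This spectrum is not white. Otherwise
$g_t$ would be a nonzero anticausal function that vanishes on an arc.
By Lemma~\ref{lem:opt}, the pair with $F=F_t$ and
$S_V=(\lambda-|F_t|^2)_+$ is the unique optimal pair at its own power
$P'$.

Let $t\to0$ and then $\delta\to0$. Since
$F_0(0)^2=\lambda^{\int\chi}\to1$ and $\|F_0\|^2=\int\lambda^\chi\to1$,
we get
\[
S_Z\to1\text{ uniformly},\qquad\|F_t-H_t\|\to0,\qquad
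\int S_V\to\lambda-1=P .
\]
In particular $P'\to P$, and multiplying all spectra by $P/P'$ gives
the required noise. By uniqueness, no pair with $S_V\equiv0$ is
optimal. A maximizer in \eqref{eq:finite} would have value $\CFB$, by
the approximation \eqref{eq:approx} below and the continuity of $\CFB$,
and would yield such a pair by (II).

To obtain that approximation, truncate the Schur algorithm of any
$\phi\in\Sch_x$. This gives a Blaschke product $b\in\Sch_x$ of degree
at most $m$ with the same first $m$ coefficients as $\phi$. The two
sequences $(c_n)$ differ by at most $2\tau_m$ in $\ell^2$, so
\begin{equation}
\label{eq:approx}
\Pi(b)\le\Pi(\phi)+4\Big(\frac{h_0}{x}+\sqrt{r_0}\Big)\tau_m .
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Example: Noise spectra with a closed-form capacity}
\label{sec:closed}
We now ask when a single zero is optimal. Fix a real $a$ with
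$0<x=|a|<1$, and put
\[
b(z)=x\,\frac{1-z/a}{1-az},\qquad A=\frac{H(a)}x>0,\qquad
E(z)=\frac{H(z)-H(a)}{b(z)} .
\]

\begin{lemma}
\label{lem:first}
Let $P=(1-a^2)H(a)^2/a^2$. Then $\CFB(P)=-\log|a|$ if and only if
\begin{equation}
\label{eq:criterion}
|A+E(z)|^2\ \ge\ A\big(A+E(a)\big)\ >\ 0\qquad\text{for all }|z|<1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=A+E$ and $F=bG=H+H(a)(b/x-1)$. Then $G(0)=h_0/x$. The pair
$(0,F)$ has power $H(a)^2(x^{-2}-1)=P$. Its rate is at least $-\log x$,
with equality exactly when $G$ is outer.

Suppose that $|G|^2\ge\lambda>0$ throughout the disc, so that $G$ is
outer. In Lemma~\ref{lem:opt} we then have
$g=F-\lambda b/\overline G$, and so
\[
g-H=-H(a)+\Big(A-\frac{\lambda}{G(a)}\Big)b
-\lambda\,\overline{\left(\frac{1/G-1/G(a)}{b}\right)} .
\]
The first and last terms are anticausal, and $b$ is not. Thus $g-H$
is anticausal if and only if $\lambda=AG(a)$. Taking this value of
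$\lambda$ shows that \eqref{eq:criterion} is sufficient.

Conversely, if $\CFB(P)=-\log x$, then $(0,F)$ is optimal and $G$ is
outer. Lemma~\ref{lem:opt} gives $\lambda>0$ with $|G|^2\ge\lambda$ on
the circle, and hence in the disc. The same computation forces
$\lambda=AG(a)$.
\end{proof}

\begin{theorem}
\label{thm:closed}
Suppose that $\re H(\eit)$ is monotone for $0<\theta<\pi$. Let
$\sigma=1$ if it is nondecreasing and $\sigma=-1$ otherwise. Then, for
every $P>0$, $\CFB=-\log x_0$, where $x_0$ is the unique root in
$(0,1)$ of
\[
P\,x^2=(1-x^2)H(\sigma x)^2
=(1-x^2)\exp\left(\intt\frac{1-x^2}{|1-\sigma x\eit|^2}
\log S_Z(\eit)\dth\right).
\]
\end{theorem}

\begin{proof}
Changing the sign of every other symbol replaces $H(z)$ by $H(-z)$, so
we may assume that $\re H$ is nonincreasing and $\sigma=-1$. Fix
$x\in(0,1)$ and take $a=-x$. Then $b(z)=(x+z)/(1+xz)$ maps the upper
semicircle onto itself, preserving the order. Write
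$H=\tilde H\circ b$, where $\tilde H(\zeta)=\sum k_n\zeta^n\in\Hp^2$.
Then $\re\tilde H(e^{it})$ is nonincreasing on $(0,\pi)$. Let
$\mu\ge0$ be minus its Stieltjes measure. For $n\ge1$, integration by
parts gives
\[
k_n=\frac2\pi\int_0^\pi\re\tilde H(e^{it})\cos nt\,dt
=\frac2\pi\int_{(0,\pi)}\frac{\sin nt}{n}\,d\mu(t).
\]
The boundary terms vanish because $\re\tilde H$ is monotone and
integrable. Next,
\[
\frac{\sin nt}{n}=\sin t\int_0^1\big(se^{it}+(1-s)e^{-it}\big)^{n-1}ds .
\]
Hence $k_n=\int\eta^{n-1}d\nu(\eta)$ for a positive measure $\nu$ of
mass $k_1$ on the closed unit disc, and
\[
E=\sum_{n\ge1}k_nb^{n-1}=\int\frac{d\nu(\eta)}{1-\eta b},
\qquad E(a)=k_1\ge0 .
\]
Since $\re\frac1{1-w}\ge\half$ for $|w|<1$, we obtain
$2\re E\ge E(a)$. Therefore
\[
|A+E|^2\ge A^2+2A\re E\ge A\big(A+E(a)\big)>0 .
\]
By Lemma~\ref{lem:first}, the capacity at power
$(1-x^2)H(-x)^2/x^2$ is $-\log x$. This power is continuous in $x$ and
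tends to $\infty$ as $x\to0$. It tends to $0$ as $x\to1$, because
$H\in\Hp^2$. So a root exists for each $P$, and it is unique because it
equals $e^{-\CFB(P)}$.
\end{proof}

The representation of $k_n$ goes back to Robertson~\cite{Robertson},
and $2\re E\ge E(a)$ is a form of the Marx--Strohh\"acker inequality
for convex maps~\cite{Strohhacker}. For ARMA(1) noise, $H$ maps the
unit circle to a circle centered on the real axis, so
Theorem~\ref{thm:closed} contains \cite[Theorem 2]{Kim05}. Here are
two further cases.

\begin{corollary}
\label{cor:examples}
\begin{enumerate}
\item[\rm(i)] If $S_Z(\eit)=|1-\eit|^{-2d}$ with $-1\le d<\half$, then
$\CFB=-\log x_0$, where $x_0$ is the root in $(0,1)$ of
\[
P\,x^2=(1-x^2)(1+x\sgn d)^{-2d}.
\]
\item[\rm(ii)] If $r_n=\pm\int t^{n-1}d\nu(t)$ for all $n\ge1$, with a
fixed sign and a finite positive measure $\nu$ on $(-1,1)$, then
\eqref{eq:closed} gives the capacity with $\sigma=\mp1$.
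\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $H=(1-z)^{-d}$ and
\[
\frac{d}{d\theta}\re H(\eit)
=-d\,\Big(2\sin\frac\theta2\Big)^{-d-1}\cos\frac{\theta+d(\pi-\theta)}2 .
\]
The cosine is nonnegative for $|d|\le1$ and $0<\theta<\pi$.

In (ii), we have $\int S_Z\,z\psi=\pm\int\psi\,d\nu$ for polynomials
$\psi$, and hence for all $\psi\in\Hp^\infty$ by bounded convergence.
Take $\psi=z^{n-1}/H_\epsilon$, where $H_\epsilon$ is the outer factor
of $S_Z+\epsilon$. This gives
\[
\int\overline H\,z^n\,\frac{H}{H_\epsilon}
=\pm\int\frac{t^{n-1}}{H_\epsilon(t)}\,d\nu(t).
\]
As $\epsilon\to0$, we have $H/H_\epsilon\to1$ in $\Hp^2$, because this
function is bounded by $1$ and its value at the origin tends to $1$.
So the left side tends to $h_n$. Also $H_\epsilon(t)$ decreases to
$H(t)>0$. By monotone convergence for $n=1$, and then dominated
convergence, $h_n=\pm\int t^{n-1}d\nu(t)/H(t)$. Thus
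\[
H(z)=h_0\pm\int\frac{z}{1-tz}\,\frac{d\nu(t)}{H(t)} .
\]
On the circle the real part of $z/(1-tz)$ is
$(\cos\theta-t)/(1-2t\cos\theta+t^2)$, which decreases on $(0,\pi)$.
\end{proof}

A similar passage from $r_n$ to $h_n$ is known for reflection-positive
processes~\cite{Inoue}. Case (ii) contains every sum of white noise
and independent AR(1) processes whose correlation coefficients have the
same sign. It also contains fractional Gaussian noise. Indeed, for
Hurst index $\gamma/2\ne\half$ and $n\ge1$,
\[
r_n=\frac{(n+1)^\gamma-2n^\gamma+(n-1)^\gamma}2
=\frac1{2\Gamma(-\gamma)}\int_0^\infty
e^{-s(n-1)}\,\frac{(1-e^{-s})^2}{s^{1+\gamma}}\,ds .
\]

Formula \eqref{eq:main} also gives closed forms when one zero is not
enough. Let $H=1+h_1z+h_2z^2$ be the outer factor of an MA(2)
spectrum, so that $|h_2|\le1$. By the Schur algorithm, the possible
values of $(\phi_1,\phi_2)$ on $\Sch_x$ are
\[
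\phi_1=(1-x^2)s,\qquad\phi_2=(1-x^2)\big((1-s^2)s'-xs^2\big),
\qquad s,s'\in[-1,1].
\]
In \eqref{eq:Pi} the best choice of $s'$ is $\sgn h_2$, and then
\[
\frac{x^2\,\Pi(\phi)}{1-x^2}=(1-|h_2|x)^2+h_1^2x^2-2Ls+Qs^2,
\]
where $L=h_1x(1+h_2x^2)$ and $Q=2|h_2|x+2h_2x^2-h_2^2x^2(1-x^2)$.
Minimizing over $s$ proves the following.

\begin{corollary}
For MA(2) noise, $\CFB=-\log x_0$, where $x_0$ is the unique root in
$(0,1)$ of
\[
\frac{P\,x^2}{1-x^2}=
\begin{cases}
(1-|h_1|x+h_2x^2)^2,& Q\le|L|,\\[2pt]
(1-|h_2|x)^2+h_1^2x^2-L^2/Q,& Q>|L|.
\end{cases}
\]
\end{corollary}

For $H=(1-z)^2$ we get $Q-|L|=x^2(1-x)^2>0$, so a single zero
($s=\pm1$) is suboptimal at every power. Since this $S_Z$ is monotone
on $(0,\pi)$, one cannot replace $\re H$ by $S_Z$ in
Theorem~\ref{thm:closed}.

\section{Example: Noise spectra with the largest feedback gain}
\label{sec:gain}
Chen and Yanagi~\cite{CY} proved that, for every $\alpha>0$, $\CFB(P)$
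is at most $(1+1/\alpha)C(\alpha P)$ and at most
$C(\alpha P)+\half\log(1+1/\alpha)$. Both bounds follow from
\eqref{eq:gain} below, whose proof is a small variation on the
arguments of \cite{CP,CY}. The main point is the construction showing
that it is sharp.

\begin{theorem}
\label{thm:gain}
For every noise spectrum and all $\alpha,P>0$,
\begin{equation}
\label{eq:gain}
e^{2\CFB(P)}-1\le\Big(1+\frac1\alpha\Big)\big(e^{2C(\alpha P)}-1\big).
\end{equation}
For every $\alpha\ge1$ and $R>0$, the supremum of the left side over
all autoregressive noise spectra and all $P$ with $C(\alpha P)=R$ is
$(1+1/\alpha)(e^{2R}-1)$.
\end{theorem}

\begin{proof}
Take an optimal pair, and put $D=F-H$ and $S_X=S_V+|D|^2$. Then
\[
\alpha S_Y+|H-\alpha D|^2+\alpha^2S_V=(1+\alpha)(S_Z+\alpha S_X).
\]
The geometric mean $\mathcal G(f)=\exp\int\log f$ is monotone and
superadditive. We have $\mathcal G(S_Y)=h_0^2e^{2\CFB(P)}$. Jensen's
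inequality and $D(0)=0$ give $\mathcal G(|H-\alpha D|^2)\ge h_0^2$.
Since $\int\alpha S_X=\alpha P$, water-filling gives
$\mathcal G(S_Z+\alpha S_X)\le h_0^2e^{2C(\alpha P)}$. Hence
$\alpha e^{2\CFB(P)}+1\le(1+\alpha)e^{2C(\alpha P)}$, which is
\eqref{eq:gain}.

For sharpness we again choose the filter before the noise. Given a
nonzero real polynomial $B$ with $B(0)=0$, let
\[
S_Z=\frac1{1+\alpha|B|^2},\qquad P=\int|B|^2S_Z .
\]
This spectrum is autoregressive by the Fej\'er--Riesz theorem. Since
$S_Z+\alpha|B|^2S_Z=1$, the power $\alpha P$ fills it exactly to level
$1$. Together with \eqref{eq:kim}, this gives
\begin{equation}
\label{eq:two}
C(\alpha P)=\half\int\log(1+\alpha|B|^2),\qquad
\CFB(P)\ge\int\log|1+B| .
\end{equation}

Fix $0<\rho<1\le\alpha$. The set $\{w:|1-\alpha w|\le\rho|1+w|\}$ is a
closed disc, symmetric about the real axis, that contains $1/\alpha$
but not $0$. Write it as $|w-\kappa|\le\kappa e^{-t}$ with
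$\kappa,t>0$, and define
\[
B_1(z)=\kappa\left(1-\exp\frac{2tz}{1-z}\right),\qquad
f=\rho\,\frac{1+B_1}{1-\alpha B_1}.
\]
Then $B_1(0)=0$. The function $B_1$ maps $|z|<1$ outside that disc, and
it maps the unit circle, apart from $z=1$, to the boundary of that
disc. So $f$ is inner, and it is analytic across the circle except at
$z=1$. A singular factor of $f$ would have to be supported at $1$ and
would force the radial limit there to be zero. That limit is
$-\rho/\alpha$, so $f$ is a Blaschke product. Consequently, with
$f_s(z)=f(sz)$, we have $\int\log|f_s|\to0$ as $s\uparrow1$.

Let $B_s(z)=B_1(sz)$. The function $1-\alpha B_s$ has no zeros in the
closed unit disc, so $\int\log|1-\alpha B_s|=0$. Also
\[
|1+B_s|=\frac{|f_s|}{\rho}\,|1-\alpha B_s|,\qquad
1+\alpha|B_s|^2=\frac{1+\alpha\rho^{-2}|f_s|^2}{1+\alpha}\,
|1-\alpha B_s|^2 .
\]
Letting $s\uparrow1$, we get
\[
\int\log|1+B_s|\to-\log\rho,\qquad
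\half\int\log(1+\alpha|B_s|^2)\to
R_\rho:=\half\log\frac{1+\alpha\rho^{-2}}{1+\alpha}.
\]
The Taylor polynomials of $B_s$ converge to $B_s$ uniformly on the
closed disc. Along them the first integral in \eqref{eq:two}
converges. By Jensen's formula and Hurwitz's theorem, the second has
lower limit at least $\int\log|1+B_s|$. We thus obtain autoregressive
channels with $C(\alpha P)\to R_\rho$ and
\[
\liminf\big(e^{2\CFB(P)}-1\big)\ge\rho^{-2}-1
=\Big(1+\frac1\alpha\Big)\big(e^{2R_\rho}-1\big).
\]
Every positive number is of the form $R_\rho$. Choose $R_\rho$ slightly
below $R$, and raise $P$ until $C(\alpha P)=R$. This does not decrease
$\CFB(P)$, and the theorem follows.
\end{proof}

With $\alpha=1$, the largest gap $\CFB-C$ at a given $C$ tends to half
a bit as $C\to\infty$, and the largest ratio $\CFB/C$ tends to $2$ as
$C\to0$. For each $\alpha\ge1$, the theorem gives autoregressive
channels with $\CFB(P)>C(\alpha P)$.

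\section{Concluding remarks}
We have not obtained a closed form for every spectrum.
Theorem~\ref{thm:main}(b) shows that the finite-order solution itself
breaks down beyond the quasi-analytic range, and there is a second
obstacle. By \eqref{eq:Pi}, $\Pi(\phi)$ differs by at most $r_0$ from
$h_0^2/x^2-(2h_0/x)\sum_kh_k\phi_k$. At high power, therefore, the
capacity determines the maximum of $\sum_kh_k\phi_k$ over all
$|\phi|\le1$ with $\phi(0)=0$. This is the general linear extremal
problem for bounded analytic functions~\cite[Chapter 8]{Duren}, for
which we know of no closed form. What does hold for every spectrum is
\eqref{eq:approx}, a quantitative version of the approximation theorem
of \cite{SXH}: a scheme of dimension at most $m$ reaches the rate
$\CFB(P)$ with excess power $O(\tau_m)$.

Two questions remain. The proof of Theorem~\ref{thm:main}(a) gives no
bound on the optimal order $m$ in terms of $S_Z$ and $P$. It would also
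be useful to have a simple description of all spectra that satisfy
\eqref{eq:criterion} at every power, for which
Theorem~\ref{thm:closed} gives a sufficient condition.

\end{document}
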